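# Generalized Tensor Estimation without a Warm Start: Global Convergence and the Computational Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a low Tucker rank tensor under a general loss. Han, Willett and Zhang proved that gradient descent reaches the statistical error when it starts near the target, with bounds that deteriorate with the condition number. We give a polynomial-time algorithm that converges linearly from every starting point, with no dependence on the condition number. For a $p\times p\times p$ tensor of rank $r$ and sub-Gaussian gradient noise with arbitrary dependence, it attains the minimax rate once the squared signal-to-noise ratio exceeds a constant times $p^{3/2}+pr$. A low-degree lower bound matches both terms up to logarithmic factors. We obtain matching bounds for every tensor order. As applications, $O(p^{3/2}r+pr^2)$ linear measurements suffice to recover all rank-$r$ tensors, and Poisson and binomial tensor PCA are solved at constant intensity and with a single trial per entry.

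## 1. Introduction

Low-rank tensors serve as parameters in many models for multiway data, including denoising, regression, and the analysis of counts and networks. The theory for these models usually has two parts: a general argument shows that an iterative method converges locally, and a spectral method designed for the particular model supplies the starting point. Many restrictive assumptions enter through the second part. Examples are independence, incoherence, good conditioning and large counts. This paper replaces the two parts by one global argument.

### 1.1. Generalized Tensor Estimation

Let $X^*$ be an unknown tensor of low Tucker rank and let $L$ be a loss built from the data. Write $\underline\lambda$ for the least positive singular value of the matricizations of $X^*$, and $\kappa$ for the ratio of the largest singular value to $\underline\lambda$. Let $\xi$ be the largest correlation of $\nabla L(X^*)$ with a low-rank unit tensor.

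The main theorem of Han, Willett and Zhang (2022, Theorem 3.1), cited below as HWZ, assumes a restricted correlated gradient (RCG) condition with constants $\alpha,\beta$. It also assumes
$$\|X^{(0)}-X^*\|_F^2\le c\,\alpha\beta\underline\lambda^2/\kappa^2,\qquad \underline\lambda^2\ge C\kappa^4\xi^2/(\alpha^3\beta).$$
The conclusion is
$$\|X^{(t)}-X^*\|_F^2\lesssim \kappa^2(1-c\alpha\beta/\kappa^2)^t\|X^{(0)}-X^*\|_F^2+\kappa^4\xi^2/\alpha^2 .$$

We introduce a second noise level $\tau$, the value of a semidefinite program. Informally, our main result says that if $\underline\lambda\ge C\tau/\alpha$, then for **every** starting point
$$\|X^{(t)}-X^*\|_F^2\le (1-\alpha\beta)^t\|X^{(0)}-X^*\|_F^2+C\xi^2/\alpha^2. \tag{1.1}$$
With no assumption on $\underline\lambda$, the bound gains the term $Cs\tau^2/\alpha^2$, where $s$ counts the positive singular values below $C\tau/\alpha$.

For order-3 tensors and sub-Gaussian noise of level $\sigma$, we show that $\tau^2\lesssim\sigma^2\Lambda$, where
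$$\Lambda=\max\{p^{3/2},\,pr\}. \tag{1.2}$$
Table 1 lists the consequences.

| Model | HWZ (constants depend on $\kappa$) | This paper (any $\kappa$, no incoherence) |
|---|---|---|
| Sub-Gaussian PCA | independent noise, incoherence, $\underline\lambda^2/\sigma^2\gtrsim p^{3/2}r^{1/2}$ | any dependence, $\underline\lambda^2/\sigma^2\gtrsim\Lambda$ |
| Regression | i.i.d. design entries, $n\gtrsim p^{3/2}r+pr^2+r^4$, $\sigma\lesssim\Vert X^*\Vert_F$ | dependent entries, $n\gtrsim r\Lambda$, $n\underline\lambda^2/\sigma^2\gtrsim\Lambda$ |
| Poisson PCA | incoherence, $I\gtrsim p$, $I\underline\lambda^2\gtrsim p^2r$ | $I\ge1$, $I\underline\lambda^2\gtrsim\Lambda$ |
| Binomial PCA | incoherence, $N\gtrsim p$, $N\underline\lambda^2\gtrsim p^2r$ | $N\ge1$, $N\underline\lambda^2\gtrsim\Lambda$ |

*Table 1. Sufficient conditions for the minimax rate in polynomial time, for order-3 tensors. The last two rows assume bounded entries.*

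Two hypotheses of (1.1) differ from those of HWZ, and we examine both.

- The signal is compared with $\tau$ instead of $\xi$. Theorem 5.1 shows that the level $\Lambda$ is sharp for low-degree polynomials, up to logarithms.
- RCG is required on a convex set, or at a larger rank, instead of at the rank of $X^*$. Proposition 5.1 shows that RCG at the exact rank cannot give a global polynomial-time theorem unless $\mathrm{NP}=\mathrm{RP}$.

### 1.2. Related Literature

Later work reduced or removed the role of $\kappa$ in the local analysis. This was done by scaled gradient descent (Tong et al., 2022) and by Riemannian methods (Cai, Li and Xia, 2023; Luo and Zhang, 2024). Chen et al. (2025) treat nonlinear observations. All these guarantees need a warm start. In regression, the sample size required by the spectral initializers grows with $\kappa$. Convex programs based on unfolding avoid $\kappa$ but need order $p^2r$ samples (Mu et al., 2014). For Poisson data, Cai, Li and Xia keep the intensity requirement of HWZ.

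For tensor PCA, the threshold $\underline\lambda\asymp\sigma p^{3/4}$ is known under i.i.d. Gaussian noise (Zhang and Xia, 2018). Zhou and Chen (2025) give $\kappa$-free guarantees for independent heteroskedastic noise and incoherent factors. Tang et al. (2026) list the threshold under dependent noise as an open problem. Our results address the sub-Gaussian version of that problem, though not their multinomial model.

The closest techniques come from the sum-of-squares literature. Hopkins, Shi and Steurer (2015) and Barak and Moitra (2016) certify bounds on random order-3 tensors by rearranging a Gram matrix. D'Orsi et al. (2023) minimize a robust loss over such relaxations in rank-one models. Our norm $\tau$ adapts this device to Tucker rank, using the realignment criterion of Chen and Wu (2003).

We also borrow three ideas. Re-solving a convex problem with an updated penalty is the multi-stage relaxation of Zhang (2010). Enlarging the working rank follows Jain, Tewari and Kar (2014). Transferring Gaussian certificates by Talagrand's comparison theorem appears in Diakonikolas et al. (2025).

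The main new ingredient is Lemma 3.1, which shows that one particular penalty makes the iteration contract globally. To our knowledge, the rank dependence of the threshold is also new.

### 1.3. Organization of the Paper

Section 2 fixes notation and defines the two noise levels. Section 3 presents the algorithm and the main theorems, and Section 4 applies them. Section 5 gives the lower bounds. Section 6 treats tensors of any order, and Section 7 discusses what remains open. The proofs are in the appendices.

## 2. Generalized Tensor Estimation Model

### 2.1. Notation and Preliminaries

Tensors lie in $\mathbb R^{p_1\times\cdots\times p_d}$ with $d\ge3$. The reader may take $d=3$ until Section 6, but all proofs cover every $d$. Constants $C,c,C_0,\dots$ depend only on $d$ unless stated otherwise.

We write $\mathcal M_k$ for the mode-$k$ matricization and $\times_k$ for the mode-$k$ product. The norms $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$ are the spectral, nuclear and Frobenius norms. For an orthogonal projector $P$, let $P^\perp=\mathbf I-P$.

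Fix $\mathbf r=(r_1,\dots,r_d)$ with $1\le r_k\le p_k$. A tensor has *rank at most $\mathbf r$* if $\operatorname{rank}\mathcal M_k(X)\le r_k$ for all $k$. Set
$$p=\max_kp_k,\qquad r=\max_kr_k,\qquad \mathrm{df}=\prod_kr_k+\sum_kp_kr_k,$$
$$s_\lambda(X)=\max_k\#\{i:0<\sigma_i(\mathcal M_k(X))<\lambda\}.$$
A centered random tensor $Z$ is *$\sigma$-sub-Gaussian* if $\|\langle Z,H\rangle\|_{\psi_2}\le\sigma\|H\|_F$ for every fixed $H$. Its entries may be dependent.

For a matrix $T$ with rows and columns indexed by $[q]\times[q]$, the *realignment* of $T$ is given by $\mathcal R(T)_{(j,j'),(k,k')}=T_{(j,k),(j',k')}$. It only permutes entries. With row-wise vectorization,
$$\mathcal R(A\otimes B)=\operatorname{vec}(A)\operatorname{vec}(B)^\top,\qquad \mathcal R\big(\operatorname{vec}(A)\operatorname{vec}(B)^\top\big)=A\otimes B. \tag{2.1}$$

### 2.2. Statistical and Computational Noise Levels

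The statistical noise level, as in HWZ, is
$$\xi(Z)=\sup\{\langle Z,H\rangle:\ \|H\|_F\le1,\ H\text{ has rank at most }\mathbf r\}.$$
To define the computational noise level for $d=3$, pad $Z$ with zeros to size $p\times p\times p$, let $M_k=\mathcal M_k(Z)$, and set
$$\tau(Z)^2=\max_k\ \max\big\{\langle M_k^\top M_k,W\rangle:\ W\succeq0,\ \operatorname{tr}W\le r,\ \|\mathcal R(W)\|_*\le1\big\}. \tag{2.2}$$
Both $\xi$ and $\tau$ are norms. The second is computed by semidefinite programming, and we use two of its properties.

**Proposition 2.1.**

(a) Let $j\ne k$, let $A_j,A_k\succeq0$ have rank at most $r$, and let every matricization of $T$ have rank at most $r$. Then for all $Z$,
$$|\langle Z,\,T\times_jA_j^{1/2}\times_kA_k^{1/2}\rangle|\le\tau(Z)\,\|T\|_F\,(\|A_j\|_F\|A_k\|_F)^{1/2}.$$

(b) If $Z$ is $\sigma$-sub-Gaussian, then with probability at least $1-2e^{-p}$,
$$\xi(Z)\le C\sigma\sqrt{\mathrm{df}},\qquad\tau(Z)\le C\sigma\sqrt\Lambda .$$

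## 3. Reweighted Proximal Gradient Descent

### 3.1. Restricted Correlated Gradient Condition

**Definition 3.1** (HWZ). The loss $L$ satisfies $RCG(\alpha,\beta,\mathcal C)$ if, for all $X\in\mathcal C$,
$$\langle\nabla L(X)-\nabla L(X^*),X-X^*\rangle\ge\alpha\|X-X^*\|_F^2+\beta\|\nabla L(X)-\nabla L(X^*)\|_F^2 .$$

The loss need not be convex. By Cauchy–Schwarz we may assume $\alpha\beta\le1/4$. We allow two types of domain:

- **(A)** $\mathcal C$ is closed and convex.
- **(B)** $\mathcal C$ consists of all tensors of rank at most $\mathbf R$, where $R_k\ge\min\{p_k,\ (1+(10d/(\alpha\beta))^2)r_k\}$.

In their three PCA models, HWZ verify RCG on a domain of type (A).

### 3.2. Theoretical Analysis

Given projectors $P=(P_1,\dots,P_d)$ of ranks $r_1,\dots,r_d$, put
$$\xi_P(Z)=\max_k\Big(\sum_{i\le r_k}\sigma_i^2\big(\mathcal M_k(Z\times_{l\ne k}P_l)\big)\Big)^{1/2}.$$
This is a supremum of $\langle Z,H\rangle$ over certain tensors with rank at most $\mathbf r$ and $\|H\|_F\le 1$. Hence $\xi_P\le\xi$. For tuning parameters $\hat\xi,\hat\tau>0$, our penalty is the norm
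$$h_P(H)=\max\{\langle Z,H\rangle:\ \xi_P(Z)\le\hat\xi,\ \tau(Z)\le\hat\tau\}. \tag{3.1}$$

> **Algorithm 1.** Start from any $X^{(0)}\in\mathcal C$. For $t=0,1,\dots,T-1$:
>
> 1. Let $P_k$ project onto the top $r_k$ left singular vectors of $\mathcal M_k(X^{(t)})$. Set $\bar X^{(t)}=X^{(t)}\times_1P_1\cdots\times_dP_d$, the truncated HOSVD.
> 2. Let $X^+$ minimize
> $$\frac1{2\beta}\big\|X-X^{(t)}+\beta\nabla L(X^{(t)})\big\|_F^2+h_P(X-\bar X^{(t)}),$$
> over $\mathcal C$ in case (A) and over all tensors in case (B).
> 3. In case (A), set $X^{(t+1)}=X^+$. In case (B), obtain $X^{(t+1)}$ from $X^+$ by truncating the SVD of the mode-$k$ matricization to rank $R_k$, for $k=1,\dots,d$ in turn.
>
> Return $\hat X=\bar X^{(T)}$, the truncated HOSVD of $X^{(T)}$.

Throughout, let $C_*=\binom d2(1+\sqrt d)^2$.

**Theorem 3.1 (Global Convergence).** Suppose $L$ satisfies $RCG(\alpha,\beta,\mathcal C)$ on a domain of type (A) or (B). Suppose $\hat\xi\ge\xi(\nabla L(X^*))$ and $\hat\tau\ge\tau(\nabla L(X^*))$, and put $\lambda=16C_*\hat\tau/\alpha$. If $X^*\in\mathcal C$ has rank at most $\mathbf r$, then for every $X^{(0)}\in\mathcal C$ and every $t$,
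$$\|X^{(t)}-X^*\|_F^2\le(1-\alpha\beta)^t\|X^{(0)}-X^*\|_F^2+C\,\frac{\hat\xi^2+s_\lambda(X^*)\,\hat\tau^2}{\alpha^2}. \tag{3.2}$$
More generally, let $X^*$ have any rank and let $X\in\mathcal C$ have rank at most $\mathbf r$. Then (3.2) holds with $X$ in place of $X^*$ and with the additional term $C\|X-X^*\|_F^2/(\alpha\beta)^2$.

If $\underline\lambda\ge\lambda$, then $s_\lambda(X^*)=0$ and we obtain (1.1). Zero singular values are not counted, so $\mathbf r$ only has to bound the true rank from above.

**Corollary 3.1.** In the setting of (3.2), let $T\ge(\alpha\beta)^{-1}\log(2+\alpha^2\|X^{(0)}-X^*\|_F^2/\hat\xi^2)$. Then $\hat X$ has rank at most $\mathbf r$ and
$$\|\hat X-X^*\|_F^2\le C\big(\hat\xi^2+s_\lambda(X^*)\hat\tau^2\big)/\alpha^2.$$

For convex losses, the constant $\beta$ can be dropped and the curvature need only hold up to a tolerance. Let $h_\circ$ be defined by (3.1) with $\xi$ in place of $\xi_P$. Then $h_\circ\le h_P$ for every $P$.

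**Theorem 3.2 (Convex Losses).** Let $L$ be convex and differentiable, let $\mathcal C$ be closed and convex, and let $X^*\in\mathcal C$ have rank at most $\mathbf r$. Take $\hat\xi,\hat\tau,\lambda$ as in Theorem 3.1. Suppose that for all $X\in\mathcal C$, with $\Delta=X-X^*$,
$$L(X)-L(X^*)-\langle\nabla L(X^*),\Delta\rangle\ge\alpha\|\Delta\|_F^2-\nu\,h_\circ(\Delta)^2, \tag{3.3}$$
where $\alpha>0$ and $0\le\nu(\hat\xi^2+r\hat\tau^2)\le\alpha/(256C_*^2)$. In Step 2, minimize $L(X)+2h_P(X-\bar X^{(t)})$ over $\mathcal C$ instead. Then (3.2) holds with $2^{-t}$ in place of $(1-\alpha\beta)^t$.

**Remark 3.1 (Running time).** The constraints in (3.1) are checked by singular value decompositions and semidefinite programs. The feasible set contains a Frobenius ball of radius $\min\{\hat\xi,\hat\tau\sqrt{p/\Lambda}\}$, by (B.1) below. Its elements have entries bounded by $\hat\tau$, by Proposition 2.1(a).

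The ellipsoid method (Grötschel, Lovász and Schrijver, 1988) therefore evaluates $h_P$ and solves Step 2 to accuracy $\varepsilon$, in time polynomial in $p$ and $\log(1/\varepsilon)$ for fixed $d$. We assume that $\mathcal C$ is tractable and that $L$ and $\nabla L$ can be evaluated. We analyze exact steps; inexact ones add terms to the recursions that vanish polynomially in $\varepsilon$.

### 3.3. Proof Sketch of Main Results

The gradient noise lies in the feasible set of (3.1). A standard argument then bounds the squared error of $X^+$ by the contracted squared error of $X^{(t)}$, plus a multiple of the penalty that the target would pay. The following lemma controls that penalty.

**Lemma 3.1.** Let $X'$ be any tensor, with truncated HOSVD $\bar X$ and projectors $P$. Let $X$ have rank at most $\mathbf r$, and put $\delta=\|X'-X\|_F$. Then $\|\bar X-X\|_F\le(1+\sqrt d)\delta$, and for every $\lambda>0$,
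$$h_P(X-\bar X)\le C_*\delta\Big(\hat\xi+\hat\tau\min\big\{\sqrt{s_\lambda(X)}+\delta/\lambda,\ \sqrt r\big\}\Big).$$

The part of $X-\bar X$ that leaves the current subspaces in at most one mode is a sum of matrix-like terms, and it costs only $\hat\xi\delta$. The remainder leaves them in at least two modes. It is therefore a product of two errors, and it costs $\hat\tau\delta^2/\lambda$.

Local analyses bound this remainder in Frobenius norm, which is useful only when $\delta\ll\lambda$. Here it is compared with the curvature term $\alpha\delta^2$. Both are quadratic in $\delta$, so the comparison reduces to $\lambda\gtrsim\hat\tau/\alpha$, however large $\delta$ is.

## 4. Applications of Generalized Tensor Estimation

In this section $X^*$ has rank at most $\mathbf r$, and each model has a noise scale $\omega$. We set
$$\hat\xi=C_1\omega\sqrt{\mathrm{df}},\qquad\hat\tau=C_1\omega\sqrt\Lambda,\qquad X^{(0)}=0,\qquad T\ge C\log(2+\|X^*\|_F/\omega),$$
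where $C_1$ is a sufficiently large constant. Each theorem below concludes that
$$\|\hat X-X^*\|_F^2\le C\omega^2\big(\mathrm{df}+s\Lambda\big),\qquad s=s_{C\omega\sqrt\Lambda}(X^*). \tag{4.1}$$
If $\underline\lambda^2\ge C\omega^2\Lambda$, the bound is $C\omega^2\,\mathrm{df}$. This is the order of the minimax lower bounds given in HWZ, Section 4. With no assumption on $\underline\lambda$, the bound is at most $C\omega^2r\Lambda$.

### 4.1. Sub-Gaussian Tensor PCA

We observe $Y=X^*+Z$ and use $L(X)=\frac12\|X-Y\|_F^2$ on the whole space.

**Theorem 4.1.** If $Z$ is $\sigma$-sub-Gaussian, then (4.1) holds with $\omega=\sigma$, with probability at least $1-2e^{-p}$.

For $d=3$ and $r\le\sqrt p$, the threshold is $\underline\lambda\ge C\sigma p^{3/4}$. This is the same as for i.i.d. Gaussian noise, although the covariance here is unknown and arbitrary.

### 4.2. Low-rank Tensor Regression

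We observe $y_i=\langle A_i,X^*\rangle+\varepsilon_i$ for $i=1,\dots,n$. We use $L(X)=\frac1{2n}\sum_i(y_i-\langle A_i,X\rangle)^2$ on the whole space, with the step of Theorem 3.2.

**Theorem 4.2.** Let the $A_i$ be i.i.d. and $K_0$-sub-Gaussian, with covariance at least $\mathbf I$. Let $\varepsilon$ be independent of the design, with $\|\varepsilon\|_2\le\sigma\sqrt n$. If $n\ge Cr\Lambda$, then (4.1) holds with $\omega=\sigma/\sqrt n$, with probability at least $1-4e^{-p}$. The constants depend on $d$ and $K_0$.

**Remark 4.1.** If $\varepsilon=0$, every $\sigma>0$ is admissible, and the good event does not involve $X^*$. For $d=3$, a single set of $C(p^{3/2}r+pr^2)$ measurements therefore recovers every tensor of rank at most $\mathbf r$, to any accuracy and for any condition number.

### 4.3. Poisson Tensor PCA

We observe independent counts $Y_e\sim\mathrm{Poisson}(Ie^{X^*_e})$, where $e$ in a subscript runs over the entries. Let $\psi(x)=\mathbb E\sqrt{\mathrm{Poisson}(Ie^x)}$. On $\mathcal C=\{X:\max_e|X_e|\le B\}$ we use
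$$L(X)=I^{-1/2}\sum_e\Big(\int_0^{X_e}\psi(x)\,dx-\sqrt{Y_e}\,X_e\Big).$$
Unlike the likelihood, this loss has sub-Gaussian gradient noise.

**Theorem 4.3.** If $X^*\in\mathcal C$ and $I\ge1$, then (4.1) holds with $\omega=I^{-1/2}$, with probability at least $1-2e^{-p}$. The constants depend on $d$ and $B$.

### 4.4. Binomial Tensor PCA

We observe independent $Y_e\sim\mathrm{Binomial}(N_e,(1+e^{-X^*_e})^{-1})$. On the same set $\mathcal C$ we use
$$L(X)=\sum_e\big(\log(1+e^{X_e})-X_eY_e/N_e\big).$$

**Theorem 4.4.** If $X^*\in\mathcal C$ and $N=\min_eN_e\ge1$, then (4.1) holds with $\omega=N^{-1/2}$, with probability at least $1-2e^{-p}$. The constants depend on $d$ and $B$.

The case $N=1$ is binary tensor PCA.

## 5. Computational Limits

The first result shows that $\Lambda$ is the right threshold in Theorem 4.1, in the low-degree framework (Kunisky, Wein and Bandeira, 2019).

**Theorem 5.1 (Low-degree Lower Bound).** Let $p_k=p$ and $r_k=r$ for all $k$. Let $D\ge1$ and $K\ge C_0D^{d/2}$. There is a random pair $(X^*,\Omega)$, with $X^*$ of rank at most $\mathbf r$ and $\frac12\mathbf I\preceq\Omega\preceq\frac32\mathbf I$, that has the following properties. Write $\mathbb P$ for the law of $X^*+Z$ with $Z\sim N(0,\Omega)$, and let $\mathbb Q=N(0,\mathbf I)$.

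(i) With probability at least $0.9$, $\sigma_r^2(\mathcal M_k(X^*))\ge c\Lambda/K$ for all $k$.

(ii) Every polynomial $f$ of degree at most $D$ satisfies
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|\le CD^{d/2}K^{-1}(\operatorname{Var}_{\mathbb Q}f)^{1/2}.$$

(iii) Suppose $r\Lambda/K\ge C_0\,\mathrm{df}$. Suppose an estimator has squared error at most $c_1r\Lambda/K$, with probability at least $0.9$, for each pair satisfying (i). Then polynomial additional time turns it into a test of $\mathbb Q$ against $\mathbb P$ whose two error probabilities sum to at most $0.2+4e^{-p}$.

Take $D=\log^2p$ and $K=\log^{d+1}p$, so that the factor $D^{d/2}/K$ in (ii) tends to zero. The low-degree heuristic then predicts that no efficient test exists. By (iii), it follows under that heuristic that both the threshold $\Lambda$ and the worst-case error $r\Lambda$ are optimal up to logarithmic factors. If the condition in (iii) fails, then $r\Lambda$ is already within such a factor of $\mathrm{df}$.

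Theorem 5.1 itself is unconditional. Its interpretation for all algorithms is only evidence, since the low-degree conjecture is false in full generality (Mao, 2026). Hiding a signal by reducing the variance elsewhere follows Bandeira, Kunisky and Wein (2020).

The second result explains why the domain in Theorem 3.1 is enlarged. Its proof adapts the reduction of Natarajan (1995) for sparse approximation.

**Proposition 5.1.** Consider convex, efficiently computable losses with $\nabla L(X^*)=0$ that satisfy RCG on all tensors of rank at most $\mathbf r$. Assume $X^*$ has rank $\mathbf r$ and $\underline\lambda=\kappa=1$. Unless $\mathrm{NP}=\mathrm{RP}$, no algorithm running in time $\mathrm{poly}(p,1/(\alpha\beta))$ finds $X^*$ to Frobenius accuracy $1/3$ for all such losses.

## 6. Extensions to General Order-$d$ Tensors

Only $\Lambda$ and $\tau$ need new definitions. Put
$$\Lambda=\min_{2\le m\le d-1}\max\big\{p^{d-m}r^{m-1},\ p^{d/2}r^{m/2-1}\big\}, \tag{6.1}$$
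and fix a minimizing $m$. For example, $d=4$ gives $\Lambda\asymp p^2\sqrt r+pr^2$. For every $d$ we have $\mathrm{df}\le Cr\Lambda$.

Define a norm $\Phi$ on $p^m\times p^m$ matrices as follows.

- For even $m$, let $q=p^{m/2}$ and $\Phi(T)=\|\mathcal R(T)\|$.
- For odd $m$, let $q=p^{(m-1)/2}$. Split $T$ into $q^2\times q^2$ blocks $T_{ab}$, with $a,b\in[p]$. Put $t_{ab}=\operatorname{vec}\mathcal R(T_{ab})$ and $\Gamma(T)=\sum_{a,b}t_{ab}t_{ab}^\top$, and set
$$\Phi(T)^2=\max\{\langle\Gamma(T),V\rangle:\ V\succeq0,\ \operatorname{tr}V\le1,\ \|\mathcal R(V)\|_*\le1\}.$$

Pad $Z$ with zeros so that all dimensions equal $p$. For a set $S$ of $m$ modes, let $M_S$ be the $p^{d-m}\times p^m$ unfolding whose columns are indexed by the modes in $S$. With $\Phi^*$ the dual norm of $\Phi$, define
$$\tau(Z)^2=r^{m/2-1}\max_{|S|=m}\ \max\big\{\langle M_S^\top M_S,W\rangle:\ W\succeq0,\ \operatorname{tr}W\le r^{m/2},\ \Phi^*(W)\le1\big\}. \tag{6.2}$$
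For $d=3$ these definitions reduce to (1.2) and (2.2). The norms $\Phi$, $\Phi^*$ and $\tau$ are computable in polynomial time by the ellipsoid method.

**Theorem 6.1.** With (6.1) and (6.2), all results of Sections 2–5 hold for every $d\ge3$.

## 7. Discussions

The warm start in generalized tensor estimation can be replaced by one comparison between the signal and a computable norm of the gradient. Under sub-Gaussian noise of unknown covariance, the resulting threshold is sharp for low-degree polynomials, up to logarithms, for all orders and ranks.

Three limitations remain.

1. Each iteration solves a large convex program and is far more expensive than a gradient step. When a warm start is available, the local methods are faster, and they can tolerate signals below $\tau$.
2. Our lower bound uses correlated noise. We do not claim that the rank dependence of $\Lambda$ is necessary for independent noise or for regression.
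3. The bound on $\tau$ uses the largest dimension, so it may be loose for very unbalanced tensors.

## Appendix A. Proofs of the Main Theorems

### A.1. Proof of Lemma 3.1

By the Eckart–Young theorem, $\|X'\times_kP_k^\perp\|_F\le\delta$ for each $k$. Hence $\|X'-\bar X\|_F^2\le d\delta^2$. With $\Delta=X-\bar X$, this gives $\rho:=\|\Delta\|_F\le(1+\sqrt d)\delta$.

Fix $Z$ feasible in (3.1). Expand $\Delta$ using $\mathbf I=P_k+P_k^\perp$ in every mode, and note that $\bar X\times_kP_k^\perp=0$.

**Step 1: terms with at most one factor $P_k^\perp$.** These are $\Delta\times_1P_1\cdots\times_dP_d$ and the $d$ tensors $X\times_kP_k^\perp\times_{l\ne k}P_l$. They are mutually orthogonal projections of $\Delta$.

For each such term $H$ there is a mode $k$ with $\operatorname{rank}\mathcal M_k(H)\le r_k$ and $H=H\times_{l\ne k}P_l$. Therefore $\langle Z,H\rangle\le\xi_P(Z)\|H\|_F$. Together these terms contribute at most $\sqrt{d+1}\,\hat\xi\rho$.

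**Step 2: the remaining terms.** Group them according to the first two modes $j<k$ that carry a factor $P^\perp$. Each of the $\binom d2$ groups sums to
$$H_{jk}=X\times_jP_j^\perp\times_kP_k^\perp\times_{l\ne j,k}\Pi_l,\qquad\Pi_l\in\{P_l,\mathbf I\}.$$

Let $Q_j$ project onto the column space of $\mathcal M_j(X)$, and put $F_j=P_j^\perp Q_j$. From a thin SVD $F_j=U\Theta V^\top$, define
$$A_j=U\Theta U^\top,\qquad B_j=U\Theta^{1/2}V^\top.$$
Then $F_j=A_j^{1/2}B_j$, $\|A_j\|_F=\|F_j\|_F$, and $B_j^\top B_j=|F_j|:=(F_j^\top F_j)^{1/2}$. Make the same definitions in mode $k$. Since $X=X\times_jQ_j\times_kQ_k$,
$$H_{jk}=T\times_jA_j^{1/2}\times_kA_k^{1/2},\qquad T=X\times_jB_j\times_kB_k\times_{l\ne j,k}\Pi_l .$$
The tensor $T$ has rank at most $\mathbf r$. By Cauchy–Schwarz,
$$\|T\|_F^2\le\big\langle X\times_j|F_j|,\ X\times_k|F_k|\big\rangle\le\|X\times_jP_j^\perp\|_F\,\|X\times_kP_k^\perp\|_F\le\rho^2 .$$

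Let $(\sigma_i,u_i)$ be the positive singular values and left singular vectors of $\mathcal M_j(X)$. Then
$$\|F_j\|_F^2=\sum_i\|P_j^\perp u_i\|_2^2,\qquad\sum_i\sigma_i^2\|P_j^\perp u_i\|_2^2\le\rho^2.$$
Separating the indices with $\sigma_i<\lambda$ gives $\|F_j\|_F^2\le\min\{s_\lambda(X)+\rho^2/\lambda^2,\ r\}$. The same holds for $F_k$. Proposition 2.1(a) now yields
$$\langle Z,H_{jk}\rangle\le\hat\tau\rho\min\big\{\sqrt{s_\lambda(X)}+\rho/\lambda,\ \sqrt r\big\}.$$

Summing all terms, and using $\sqrt{d+1}\le\binom d2$ and $\rho\le(1+\sqrt d)\delta$, proves the lemma. ∎

### A.2. Proof of Theorem 3.1 and Corollary 3.1

We prove the general statement. Write
$$\gamma=\alpha\beta\le\tfrac14,\qquad\delta=\|X^{(t)}-X\|_F,\qquad b=\|X-X^*\|_F,\qquad e=\hat\xi+\hat\tau\sqrt{s_\lambda(X)}.$$
Let $Z=\nabla L(X^*)$ and $V=X^{(t)}-\beta(\nabla L(X^{(t)})-Z)$. Abbreviate $\bar X=\bar X^{(t)}$ and $h=h_P$.

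**Step 1: the gradient step.** Expanding the square and applying RCG gives
$$\|V-X^*\|_F^2\le(1-2\gamma)\|X^{(t)}-X^*\|_F^2.$$
Thus $\|V-X\|_F\le\sqrt{1-2\gamma}\,\delta+2b$. Since $4b\delta\le\gamma\delta^2/4+16b^2/\gamma$,
$$\|V-X\|_F^2\le(1-\tfrac74\gamma)\delta^2+18b^2/\gamma. \tag{A.1}$$

**Step 2: the proximal step.** The optimality of $X^+$ implies
$$\langle X^+-V+\beta Z,\ X^+-X\rangle\le\beta h(X-\bar X)-\beta h(X^+-\bar X).$$
Both $Z$ and $-Z$ are feasible in (3.1), so $|\langle Z,X^+-X\rangle|\le h(X^+-\bar X)+h(X-\bar X)$. Consequently
$$\|X^+-X\|_F^2\le\|V-X\|_F\|X^+-X\|_F+2\beta h(X-\bar X),$$
and hence $\|X^+-X\|_F^2\le\|V-X\|_F^2+4\beta h(X-\bar X)$.

By Lemma 3.1 and the choice of $\lambda$,
$$4\beta h(X-\bar X)\le4\beta C_*\delta e+\tfrac14\gamma\delta^2\le\tfrac12\gamma\delta^2+16\gamma C_*^2e^2/\alpha^2 .$$
Combining this with (A.1),
$$\|X^+-X\|_F^2\le(1-\tfrac54\gamma)\delta^2+\gamma E,\qquad E=16C_*^2e^2/\alpha^2+18b^2/\gamma^2 .$$

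**Step 3: the truncation in case (B).** Let $M$ be a matrix of rank at most $r_k$. Let $\Pi$ project onto the top $R_k$ left singular vectors of $M+H$, where $R_k<p_k$. Put $\epsilon=\sqrt{r_k/(R_k-r_k)}\le\gamma/(10d)$. Weyl's inequality gives
$$\sqrt{r_k}\,\sigma_{R_k+1}(M+H)\le\sqrt{r_k}\,\sigma_{R_k+1-r_k}(H)\le\epsilon\|H\|_F.$$
Project the identity $\Pi^\perp M=\Pi^\perp(M+H)-\Pi^\perp H$ onto the column space of $\Pi^\perp M$, which has dimension at most $r_k$. This gives $\|\Pi^\perp M\|_F\le\epsilon\|H\|_F+\|\Pi^\perp H\|_F$. Therefore
$$\|\Pi(M+H)-M\|_F^2=\|\Pi H\|_F^2+\|\Pi^\perp M\|_F^2\le(1+\epsilon)^2\|H\|_F^2.$$
The $d$ truncations thus multiply the squared distance to $X$ by at most $e^{\gamma/5}\le1+\gamma/4$. Truncating one mode does not increase the rank of another, so $X^{(t+1)}\in\mathcal C$.

**Step 4: conclusion.** In both cases,
$$\|X^{(t+1)}-X\|_F^2\le(1-\gamma)\delta^2+2\gamma E.$$
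Iterating this inequality proves the theorem. The corollary follows from the first assertion of Lemma 3.1. ∎

### A.3. Proof of Theorem 3.2

We use the basic inequality for penalized estimators, as in Negahban et al. (2012). Keep the notation of A.2, with $X=X^*$. Put
$$\Delta=X^+-X^*,\qquad u=h(X^*-\bar X),\qquad v=h(X^+-\bar X).$$
Let $G\ge0$ be the left side of (3.3) at $X^+$. By optimality,
$$G\le h(\Delta)+2u-2v\le3u-v.$$
Hence $v\le3u$ and $h_\circ(\Delta)\le u+v\le4u$. Condition (3.3) then gives $\alpha\|\Delta\|_F^2\le3u+16\nu u^2$.

The two bounds in Lemma 3.1 yield
$$16\nu u^2\le32\nu C_*^2(\hat\xi^2+r\hat\tau^2)\delta^2\le\tfrac18\alpha\delta^2,$$
$$3u\le3C_*\delta e+\tfrac3{16}\alpha\delta^2\le\tfrac38\alpha\delta^2+12C_*^2e^2/\alpha .$$
Thus $\|\Delta\|_F^2\le\delta^2/2+12C_*^2e^2/\alpha^2$, and iteration finishes the proof. ∎

## Appendix B. Proofs of Other Results

Let $w(\mathcal B)$ be the Gaussian width of a symmetric set $\mathcal B$, and let $\operatorname{rad}(\mathcal B)$ be its Euclidean radius. We use the following known facts. The first four are in Vershynin (2018), Sections 8.6, 9.1, 5.2 and 7.3.

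- **(F1)** If $Z$ is $\sigma$-sub-Gaussian, then with probability at least $1-2e^{-u^2}$,
$$\sup_{H\in\mathcal B}\langle Z,H\rangle\le C\sigma\big(w(\mathcal B)+u\operatorname{rad}(\mathcal B)\big).$$
- **(F2)** If $\mathcal A$ has $n$ independent isotropic $K_0$-sub-Gaussian rows, then with probability at least $1-2e^{-u^2}$,
$$\sup_{H\in\mathcal B}\big|\|\mathcal AH\|_2-\sqrt n\|H\|_2\big|\le CK_0^2\big(w(\mathcal B)+u\operatorname{rad}(\mathcal B)\big).$$
- **(F3)** If $f$ is 1-Lipschitz in Frobenius norm on $SO(p)$, then under Haar measure $\|f-\mathbb Ef\|_{L^t}\le C\sqrt{t/p}$ for $t\ge1$.
- **(F4)** For $a\le b$, the singular values of an $a\times b$ standard Gaussian matrix lie within $\sqrt a+u$ of $\sqrt b$, with probability at least $1-2e^{-cu^2}$.
- **(F5)** The unit tensors of rank at most $\mathbf r$ have an $\epsilon$-net of size at most $(3(d+1)/\epsilon)^{\mathrm{df}}$ (Rauhut, Schneider and Stojanac, 2017). By Dudley's inequality, $\mathbb E\,\xi(G)\le C\sqrt{\mathrm{df}}$ for a standard Gaussian tensor $G$.

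The appendices treat general $d$, so they also prove Theorem 6.1.

### B.1. Proof of Proposition 2.1

**Part (a).** We first show that
$$\Phi^*(A_1\otimes\cdots\otimes A_m)\le\prod_l\|A_l\|_F.$$
For even $m$ this follows from (2.1). For odd $m$, write the product as $A_1\otimes B\otimes B'$ with $B,B'$ of size $q\times q$. Let $v=\operatorname{vec}B$ and $v'=\operatorname{vec}B'$. Then
$$\langle T,A_1\otimes B\otimes B'\rangle=\sum_{a,b}(A_1)_{ab}\langle t_{ab},v\otimes v'\rangle\le\|A_1\|_F\,\langle\Gamma(T),vv^\top\otimes v'v'^\top\rangle^{1/2}.$$
The right side is at most $\|A_1\|_F\|v\|_2\|v'\|_2\,\Phi(T)$, as required.

Now let $T,A_j,A_k$ be as in the proposition, padded with zeros. Choose $S\supseteq\{j,k\}$ with $|S|=m$. For each other $l\in S$, let $A_l$ project onto the column space of $\mathcal M_l(T)$. By Cauchy–Schwarz, the square of the left side in (a) is at most
$$\|T\|_F^2\,\Big\langle M_S^\top M_S,\bigotimes_{l\in S}A_l\Big\rangle.$$
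We may assume that no $A_l$ is zero. Since $\operatorname{tr}A_l\le\sqrt r\|A_l\|_F$, the matrix $\bigotimes_l(A_l/\|A_l\|_F)$ is feasible in (6.2). Finally, $\prod_l\|A_l\|_F\le r^{m/2-1}\|A_j\|_F\|A_k\|_F$. This proves (a).

**Part (b).** Let $\|Z\|_\diamond=\max\{\xi(Z)/\sqrt{\mathrm{df}},\ \tau(Z)/\sqrt\Lambda\}$, and let $\mathcal B$ be the unit ball of the dual norm. The trace constraint in (6.2) gives
$$\tau(Z)^2\le r^{m-1}\|Z\|_F^2\le(\Lambda/p)\|Z\|_F^2. \tag{B.1}$$
Also $\xi(Z)\le\|Z\|_F$ and $\mathrm{df}\ge p$. Hence $\operatorname{rad}(\mathcal B)\le p^{-1/2}$. By (F5) and Lemma C.2, $w(\mathcal B)=\mathbb E\|G\|_\diamond\le C$. Therefore
$$w(\mathcal B)+\sqrt p\,\operatorname{rad}(\mathcal B)\le C. \tag{B.2}$$
Now apply (F1) with $u=\sqrt p$. ∎

### B.2. Proofs of Theorems 4.1, 4.3 and 4.4

By Corollary 3.1 and Proposition 2.1(b), it suffices to check two things: that RCG holds with constant $\alpha,\beta$, and that $\nabla L(X^*)$ is $C\omega$-sub-Gaussian.

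Each of the three gradients acts entrywise. If the slopes lie in $[a,b]$ with $a>0$, then $RCG(a/2,1/(2b),\mathcal C)$ holds. Moreover, independent centered entries with $\psi_2$ norm at most $\omega$ form a $C\omega$-sub-Gaussian tensor.

*Theorem 4.1.* The slopes equal $1$, and $\nabla L(X^*)=-Z$.

*Theorem 4.4.* The slopes lie in $[e^{-B}/4,1/4]$. The entries of $\nabla L(X^*)$ are $(\mathbb EY_e-Y_e)/N_e$. By Hoeffding's inequality, their $\psi_2$ norms are at most $C/\sqrt N$.

*Theorem 4.3.* Let $\mu=Ie^x$ and $W\sim\mathrm{Poisson}(\mu)$. Then $\psi'(x)=\mu\,\mathbb E[\sqrt{W+1}-\sqrt W]$. The increment lies between $\frac12(W+1)^{-1/2}$ and $(W+1)^{-1/2}$. Jensen's inequality and $\mathbb E(W+1)^{-1}\le1/\mu$ give
$$\frac{\mu}{2\sqrt{\mu+1}}\le\psi'(x)\le\sqrt\mu .$$
For $I\ge1$ and $|x|\le B$, the slopes $\psi'/\sqrt I$ therefore lie in $[e^{-B}/(2\sqrt{e^B+1}),\ e^{B/2}]$.

The Chernoff exponent of $W$ satisfies $y\log(y/\mu)-y+\mu\ge(\sqrt y-\sqrt\mu)^2$. Hence $\mathbb P(|\sqrt W-\sqrt\mu|\ge u)\le2e^{-u^2}$. The entries $(\mathbb E\sqrt{Y_e}-\sqrt{Y_e})/\sqrt I$ of $\nabla L(X^*)$ thus have $\psi_2$ norm at most $C/\sqrt I$. ∎

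### B.3. Proof of Theorem 4.2

Conditionally on $\varepsilon$, the tensor $\nabla L(X^*)=-n^{-1}\sum_i\varepsilon_iA_i$ is $C\omega$-sub-Gaussian. By Proposition 2.1(b), the choices of $\hat\xi$ and $\hat\tau$ are valid with probability at least $1-2e^{-p}$.

Let $\Sigma$ be the covariance of the design, so that $\mathbf I\preceq\Sigma\preceq C\mathbf I$. Apply (F2) to the rows $\Sigma^{-1/2}A_i$ and the set $\Sigma^{1/2}\mathcal B$. By the Sudakov–Fernique inequality, this set also satisfies (B.2). By homogeneity, with probability at least $1-2e^{-p}$,
$$\Big(\sum_i\langle A_i,H\rangle^2\Big)^{1/2}\ge\sqrt n\,\|H\|_F-C\|H\|_\diamond^*\qquad\text{for all }H.$$
Since $h_\circ=C_1\omega\|\cdot\|_\diamond^*$, condition (3.3) holds with $\alpha=1/4$ and $\nu=C/(nC_1^2\omega^2)$. Finally,
$$\nu(\hat\xi^2+r\hat\tau^2)=C(\mathrm{df}+r\Lambda)/n.$$
This is small enough when $n$ exceeds a large constant times $r\Lambda$. Theorem 3.2 and Lemma 3.1 complete the proof. ∎

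### B.4. Proof of Theorem 5.1

**Step 1: the construction.** Put $a_j=p^{d-j}r^j$ and $b_j=p^{d/2}r^{j/2}$, so that $r\Lambda=\min_{2\le j\le d-1}\max\{a_j,b_j\}$. Let $\ell$ be the least $j\in\{2,\dots,d\}$ with $b_j\ge a_j$. It exists because $b_d\ge a_d$. We claim that
$$r\Lambda\le\min\{a_{\ell-1},b_\ell\}. \tag{B.3}$$
Indeed, $r\Lambda\le b_\ell$ if $\ell\le d-1$, and $r\Lambda\le a_{\ell-1}$ if $\ell\ge3$. The two remaining cases follow from $b_2\le a_1$ and $a_{d-1}\le b_d$.

Let $\epsilon=r/p$, and define $\theta$ by $\theta r^d=r\Lambda/K$. Draw independent uniformly random rank-$r$ projectors $P_1,\dots,P_d$. The matrices $A_k=P_k-\epsilon\mathbf I$ have trace zero and norm at most one.

For $S\subseteq[d]$, let $A_S$ be the Kronecker product with factor $A_k$ for $k\in S$ and $\mathbf I$ otherwise. Then $\bigotimes_kP_k=\sum_S\epsilon^{d-|S|}A_S$. Given the projectors, set
$$X^*\sim N\Big(0,\theta\bigotimes_kP_k\Big),\qquad\Omega=\mathbf I-\theta\sum_{|S|<\ell}\epsilon^{d-|S|}A_S .$$
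By (B.3),
$$\|\Omega-\mathbf I\|\le2^d\theta\epsilon^{d-\ell+1}=2^d\theta r^d/a_{\ell-1}\le2^d/K\le1/2.$$
Given the projectors, the observation has law $N(0,\mathbf I+\Sigma)$, where $\Sigma=\theta\sum_{|S|\ge\ell}\epsilon^{d-|S|}A_S$.

**Step 2: proof of (i).** The core of $X^*$ has i.i.d. $N(0,\theta)$ entries, and its matricizations have size $r\times r^{d-1}$. With probability at least $0.9$, all their squared singular values exceed $c\theta r^{d-1}=c\Lambda/K$. For large $r$ this follows from (F4). For the finitely many other $r$, it holds because these matrices have full rank almost surely.

**Step 3: proof of (ii).** Define the Hermite tensors $H_j$ by
$$e^{\langle v,y\rangle-\|v\|^2/2}=\sum_j\langle H_j(y),v^{\otimes j}\rangle/j!.$$
Write $f=\sum_{j\le D}\langle H_j,F_j\rangle$ with symmetric $F_j$. Then $\mathbb E_{\mathbb Q}f=F_0$ and $\operatorname{Var}_{\mathbb Q}f=\sum_{j\ge1}j!\|F_j\|_F^2$.

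Under $N(0,\mathbf I+\Sigma)$, the generating function has mean $e^{v^\top\Sigma v/2}$. So $\mathbb E_{\mathbb P}H_j=0$ for odd $j$, and $\mathbb E_{\mathbb P}H_{2t}$ is the symmetrization of $\frac{(2t)!}{2^tt!}\mathbb E\Sigma^{\otimes t}$. Let $\Sigma'$ be an independent copy of $\Sigma$. By Cauchy–Schwarz,
$$\frac{(\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2}{\operatorname{Var}_{\mathbb Q}f}\le\sum_{1\le t\le D/2}4^{-t}\binom{2t}t\|\mathbb E\Sigma^{\otimes t}\|_F^2\le\sum_{1\le t\le D/2}\mathbb E\langle\Sigma,\Sigma'\rangle^t. \tag{B.4}$$

The variable $\langle A_k,A_k'\rangle$ is distributed as $g^2-\mathbb Eg^2$, where $g=\|U^\top OU\|_F$. Here $U$ is a fixed $p\times r$ matrix with orthonormal columns, and $O$ is Haar distributed on $SO(p)$. The function $g$ is 1-Lipschitz and $\mathbb Eg^2=r^2/p$. So (F3) gives
$$\|\langle A_k,A_k'\rangle\|_{L^t}\le C\big(t/p+(r/\sqrt p)\sqrt{t/p}\big)\le Ct\epsilon .$$

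Because the $A_k$ and $A_k'$ are traceless, $\langle A_S,A'_{S'}\rangle=0$ for $S\ne S'$. Independence across modes and (B.3) now give
$$\|\langle\Sigma,\Sigma'\rangle\|_{L^t}\le\sum_{j=\ell}^d\binom dj\theta^2\epsilon^{2(d-j)}p^{d-j}(Ct\epsilon)^j=\sum_{j=\ell}^d\binom dj(Ct)^j\Big(\frac{\theta r^d}{b_j}\Big)^2\le\frac{Ct^d}{K^2}.$$
For large $C_0$, the sum in (B.4) is dominated by a geometric series and is at most $CD^d/K^2$.

**Step 4: proof of (iii).** Let $Y$ be the observation and let $\tilde X$ be the truncated HOSVD of the estimate. Use the statistic $\langle Y,\tilde X\rangle/\|\tilde X\|_F$, set to zero if $\tilde X=0$. Under $\mathbb Q$ it is at most $\xi(Y)$.

Under $\mathbb P$, suppose that (i) holds and that the estimator succeeds. Then $\|X^*\|_F^2\ge cr\Lambda/K$. For small $c_1$, Lemma 3.1 gives $\|\tilde X-X^*\|_F\le\|X^*\|_F/4$. The statistic is then at least $\frac35\|X^*\|_F-\xi(Z)$.

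By Proposition 2.1(b), each of the two values of $\xi$ is at most $C\sqrt{\mathrm{df}}$, except with probability $2e^{-p}$. For large $C_0$, a threshold of order $\sqrt{\mathrm{df}}$ separates the two cases. ∎

### B.5. Proof of Proposition 5.1

Suppose one can find, in polynomial time, the satisfying input of any Boolean circuit that has exactly one. Then $\mathrm{NP}=\mathrm{RP}$ (Valiant and Vazirani, 1986). We reduce this task to ours.

Encode each gate $c=\neg a$ by $a+c=1$. Encode each gate $c=a\wedge b$ by $a+b=2c+e$, with a new variable $e$. Set the output to $1$. This gives an integer system $Ez=f$ with a unique solution $z^*\in\{0,1\}^n$. Each row of $E$ has $\ell_1$ norm at most $5$.

Take $p_k=2n$ and $r_k=n$. Let $x=(z,z')\in\mathbb R^n\times\mathbb R^n$ be the diagonal of $X$, and define
$$2L(X)=\|X-\operatorname{Diag}(x)\|_F^2+\|z+z'-\mathbf 1\|_2^2+\|Ez-f\|_2^2+\operatorname{dist}^2(x,[0,1]^{2n}).$$
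This loss is convex, and its gradient is $M$-Lipschitz with $M=4+\|E\|^2$. It vanishes at $X^*=\operatorname{Diag}(z^*,\mathbf 1-z^*)$, which has rank $\mathbf r$ and $\underline\lambda=\kappa=1$.

Let $X$ have rank at most $\mathbf r$, and put $u=\sqrt{2L(X)}$. We claim that $\|X-X^*\|_F\le20\sqrt n\,u$.

If $u>1/12$, the claim follows from $\|X-X^*\|_F\le2u+\sqrt{2n}$.

Now suppose $u\le1/12$. The singular values of $\mathcal M_1(\operatorname{Diag}x)$ are the numbers $|x_i|$. By Weyl's inequality, at least $n$ of them are at most $u$. Since $|z_i+z_i'-1|\le u$, each pair $(z_i,z_i')$ contains exactly one such entry, and the other entry is within $2u$ of $1$. The rounding $\hat z$ of $z$ satisfies $\|E\hat z-f\|_\infty\le11u<1$, so $\hat z=z^*$. Hence $\|X-X^*\|_F\le u+2u\sqrt{2n}$, which proves the claim.

By convexity, the claim, and $\|\nabla L\|_F^2\le2ML$,
$$\langle\nabla L(X),X-X^*\rangle\ge L(X)\ge\frac{\|X-X^*\|_F^2}{1600n}+\frac{\|\nabla L(X)\|_F^2}{4M}.$$
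So RCG holds with $1/(\alpha\beta)$ polynomial in the size of the circuit. Rounding any tensor within distance $1/3$ of $X^*$ reveals $z^*$. ∎

## Appendix C. Technical Lemmas

The first lemma is a weak form of an inequality of Haagerup and Thorbjørnsen (1999). We include its short proof.

**Lemma C.1.** Let $(G^1_l),\dots,(G^k_l)$, with $k\le4$, be independent families of i.i.d. $q\times q$ standard Gaussian matrices. For real coefficients $c_{l_1\dots l_k}$,
$$\mathbb E\Big\|\sum c_{l_1\dots l_k}\,G^1_{l_1}\otimes\cdots\otimes G^k_{l_k}\Big\|^2\le(Cq)^k\sum c_{l_1\dots l_k}^2 .$$

*Proof.* Let $J=\sum_lG_l\otimes a_l$, where the $a_l$ are fixed square matrices of size at most $q^3$. By Wick's formula,
$$\mathbb E\operatorname{tr}(JJ^\top)^q=\sum_\pi w_\pi\sum_{l\sim\pi}\operatorname{tr}\big(a_{l_1}a_{l_2}^\top\cdots a_{l_{2q-1}}a_{l_{2q}}^\top\big).$$
Here $\pi$ runs over the pairings of $[2q]$, and $l\sim\pi$ means that $l$ is constant on each pair. The weights satisfy $w_\pi\ge0$ and $\sum_\pi w_\pi=\mathbb E\operatorname{tr}(G_1G_1^\top)^q$. By (F4), this sum is at most $q(Cq)^q$.

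Each inner sum is at most $q^3(\sum_l\|a_l\|^2)^q$ in absolute value. Taking $q$th roots gives $\mathbb E\|J\|^2\le Cq\sum_l\|a_l\|^2$. Applying this bound conditionally, one family at a time, proves the lemma. ∎

**Lemma C.2.** A standard Gaussian tensor $G$ satisfies $\mathbb E\,\tau(G)^2\le C\Lambda$.

*Proof.* By Jensen's inequality, we may replace the zero padding with independent Gaussian entries.

We use the following decoupling bound. If $Q$ is a bilinear map into a normed space and $g,g'$ are independent standard Gaussian vectors, then
$$\mathbb E\|Q(g,g)-\mathbb EQ(g,g)\|\le2\,\mathbb E\|Q(g,g')\|. \tag{C.1}$$
It follows from Jensen's inequality and the identity
$$Q(g,g)-Q(g',g')=\tfrac12Q(g+g',g-g')+\tfrac12Q(g-g',g+g').$$

Fix $S$, and let $g_1,\dots,g_n$ be the rows of $M_S$, where $n=p^{d-m}\ge p$. Every feasible $W$ in (6.2) satisfies
$$\langle M_S^\top M_S,W\rangle\le nr^{m/2}+\Phi(M_S^\top M_S-n\mathbf I).$$
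There are only $\binom dm$ sets $S$. By (C.1) and (6.1), it therefore suffices to prove
$$\mathbb E\,\Phi(T)\le Cp^{d/2},\qquad T=\sum_{i\le n}g_ig_i'^\top.$$

*Even $m$.* By (2.1), $\mathcal R(T)=\sum_iG_i\otimes G_i'$ for independent $q\times q$ standard Gaussian matrices $G_i,G_i'$. Lemma C.1 gives $\mathbb E\,\Phi(T)\le Cq\sqrt n=Cp^{d/2}$.

*Odd $m$.* Split $g_i$ into blocks $\operatorname{vec}(G_{ia})$ with $a\in[p]$, and split $g_i'$ likewise. Then $\mathcal R(T_{ab})=\sum_iG_{ia}\otimes G'_{ib}$. The matrix $\Gamma=\Gamma(T)$ has mean $np^2\mathbf I$, so
$$\Phi(T)^2\le np^2+\|\mathcal R(\Gamma-\mathbb E\Gamma)\|.$$
By (2.1), $\mathcal R(\Gamma)=\sum_{a,b}\mathcal R(T_{ab})\otimes\mathcal R(T_{ab})$. After exchanging the two middle Kronecker factors, this equals
$$\sum_{i,j}B_{ij}\otimes B'_{ij},\qquad B_{ij}=\sum_aG_{ia}\otimes G_{ja},$$
where $B'$ is the independent copy built from the $G'_{ib}$.

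Write $B_{ij}=\mathbf 1_{i=j}\,p\,\phi\phi^\top+E_{ij}$ with $\phi=\operatorname{vec}\mathbf I_q$. Then $E_{ij}$ is centered and $\|\phi\phi^\top\|=q$. Hence
$$\mathbb E\|\mathcal R(\Gamma-\mathbb E\Gamma)\|\le2pq\,\mathbb E\Big\|\sum_iE_{ii}\Big\|+\mathbb E\Big\|\sum_{i,j}E_{ij}\otimes E'_{ij}\Big\|.$$
By (C.1) and Lemma C.1, the first expectation is at most $Cq\sqrt{np}$. Applying (C.1) twice and then Lemma C.1 bounds the second by
$$4\,\mathbb E\Big\|\sum_{i,j,a,b}G^1_{ia}\otimes G^2_{ja}\otimes G^3_{ib}\otimes G^4_{jb}\Big\|\le Cq^2np .$$
Since $n\ge p$ and $q^2\ge p$, we conclude that $\mathbb E\,\Phi(T)^2\le Cnpq^2=Cp^d$. ∎
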